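\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\title[Concentration on spheres of any dimension]{Concentration on spheres of any dimension for Hamiltonian elliptic systems: optimal exponents, location and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian elliptic system; Concentration phenomena; Critical hyperbola; Dual variational method.}

\begin{document}
\begin{abstract}
We consider positive solutions of the Dirichlet problem
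$$-\e^2\Delta u+u=v^{q-1},\qquad -\e^2\Delta v+v=u^{p-1}$$
in an annulus of $\R^n$, with $p,q>1$. For every $1\le k\le n-1$, we prove that a bounded family of symmetric solutions concentrating exponentially on a $k$-dimensional sphere exists if and only if
$$\frac{n-k-2}{n-k}<\frac1p+\frac1q<1.$$
One of the two powers may be sublinear. The family is unique for small $\e$. Its sphere of maxima lies at distance asymptotic to $\e|\log\e|/\min\{p,q,2\}$ from the inner boundary, and we compute this distance up to $o(\e)$. The maxima of the two components are $O(\e^2)$ apart. Existence comes from a dual problem with an obstacle. Location and uniqueness come from a balance between the curvature of the sphere and a boundary flux.
\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns the singularly perturbed Hamiltonian system
\begin{equation}\label{sys}
\begin{cases}
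-\e^2\Delta u+u=v^{q-1}&\text{in }A,\\
-\e^2\Delta v+v=u^{p-1}&\text{in }A,\\
u,v>0\text{ in }A,\qquad u=v=0&\text{on }\partial A,
\end{cases}
\end{equation}
where $A=\{x\in\R^n:a<|x|<b\}$, $0<a<b$ and $n\ge2$. Solutions are classical. Since the components can be exchanged, we always assume $1<p\le q$. Given $1\le k\le n-1$, we ask for which exponents there are solutions concentrating on a $k$-dimensional sphere as $\e\to0$, where this sphere lies, and how many such solutions there are. In terms of the codimension $N=n-k$, the relevant condition is
\begin{equation}\label{range}
\frac{N-2}{N}<\frac1p+\frac1q<1.
\end{equation}

For the scalar equation, least energy solutions concentrate at a point \cite{NW}. Radial layers were found by Ambrosetti, Malchiodi and Ni \cite{AMN}. Dancer and Yan \cite{DY} used partial symmetry of the domain to obtain concentration on manifolds near the boundary. In annuli, Ruf and Srikanth \cite{RS} treated circles in $\R^4$, and Pacella and Srikanth \cite{PS} treated $(m-1)$-spheres in $\R^{2m}$. Santra and Wei \cite{SW} obtained concentration near the inner boundary without these restrictions on the dimension.

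For Hamiltonian systems the energy is strongly indefinite; see the survey \cite{BST}. Point concentration was studied by \'Avila and Yang \cite{AY} for Neumann conditions, by the dual method, and by Pistoia and Ramos \cite{PR} for Dirichlet conditions.

Two recent works deal with spheres for \eqref{sys}. Both take $n=2m$ and $k=m-1$, so that $N=m+1$. Manna, Kannoth and Ruf \cite{MKR} use the Hopf fibrations. They assume $m\in\{2,4,8\}$, $p,q>2$ and \eqref{range}. Zhang, Zhang and Zhong \cite[Theorem 1.1]{ZZZ} allow every $m\ge2$, but require $2<p,q<2N/(N-2)$. They obtain solutions whose components decay exponentially away from their spheres of maxima. The radii of these spheres satisfy
\begin{equation}\label{old}
r^u_\e\to a,\qquad (r^u_\e-a)/\e\to\infty,\qquad r^u_\e-r^v_\e=o(\e).
\end{equation}

We treat all $n$ and $k$, find the exact range of exponents, and sharpen \eqref{old}. Write $x=(y,z)\in\R^{k+1}\times\R^{N-1}$, with $z$ absent if $N=1$, and put
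$$\Gamma(r)=\{(y,0):|y|=r\}.$$
A function is called \emph{invariant} if it depends only on $|y|$ and $|z|$.

\begin{Definition}
A \emph{$k$-layer} is a family of invariant solutions $(u_\e,v_\e)$ of \eqref{sys}, indexed by a set of values of $\e$ accumulating at $0$, such that
\begin{equation}\label{layer}
u_\e(x)+v_\e(x)\le C\exp\bigl(-c\dist(x,\Gamma(r_\e))/\e\bigr)
\end{equation}
for some $r_\e\in[a,b]$ and some $C,c>0$ independent of $\e$.
\end{Definition}

The solutions of \cite{ZZZ} are $(m-1)$-layers. Set
$$
\kappa=\frac{N-1}2,\qquad \sigma=\min\{p,2\},\qquad
\beta=\begin{cases}\kappa&\text{if }p>2,\\ \kappa-1&\text{if }p=2,\\ (p-1)\kappa&\text{if }p<2.\end{cases}
$$

\begin{theo}\label{main}
Let $n\ge2$, $1\le k\le n-1$ and $1<p\le q$. System \eqref{sys} has a $k$-layer if and only if \eqref{range} holds. In that case the following statements are true.
\begin{itemize}
\item[(i)] There is a $k$-layer $(u_\e,v_\e)$ defined for all small $\e$. Every $k$-layer coincides with it for small $\e$.
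\item[(ii)] For small $\e$, the sets of maximum points of $u_\e$ and $v_\e$ are spheres $\Gamma(r_\e^u)$ and $\Gamma(r_\e^v)$, and
\begin{gather}
r_\e^u=a+\frac\e\sigma\Bigl(|\log\e|-\beta\log|\log\e|+\log\frac{c_*a}{k}+o(1)\Bigr),\label{radius}\\
r_\e^u-r_\e^v=O(\e^2).\label{gap}
\end{gather}
The constant $c_*>0$ depends only on $N,p,q$ and is given in \eqref{cstar}.
\item[(iii)] For every $c\in(0,1)$ there is $C$ such that, for small $\e$,
$$
u_\e(x)\le Ce^{-c\dist(x,\Gamma(r^u_\e))/\e},\qquad
v_\e(x)\le Ce^{-c(\sigma-1)\dist(x,\Gamma(r^v_\e))/\e}.
$$
\end{itemize}
\end{theo}

Condition \eqref{range} remains necessary for a much weaker notion of concentration.

\begin{theo}\label{non}
Let $r\in[a,b]$. Suppose that, along a sequence $\e\to0$, system \eqref{sys} has solutions $(u_\e,v_\e)$ which depend only on $(|y|,z)$ and tend to zero locally uniformly in $\overline A\setminus\Gamma(r)$. Then
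$$\frac{N-2}N\le\frac1p+\frac1q<1.$$
If the sequence is bounded in $L^\infty(A)$, the first inequality is strict.
\end{theo}

\begin{Remark}
The existence statement is new even for $n=2m$ and $k=m-1$. For two-dimensional spheres in $\R^6$, for instance, \cite{ZZZ} requires $2<p,q<4$ and \cite{MKR} does not apply. Theorem \ref{main} also covers $(p,q)=(3,5)$, and $(3/2,q)$ for every $q>3$. If $k\ge n-2$, it covers every pair with $(p-1)(q-1)>1$. By \eqref{radius}, a sublinear power changes the leading term of the distance to the boundary.
\end{Remark}

\begin{Remark}
The existence criterion and Theorem \ref{non} are proved from standard elliptic theory. Location and uniqueness also use the theorem of Guo and Pu \cite{GP} on the limiting system, stated as Proposition \ref{GP}. We do not decide whether \eqref{range} is necessary for solutions without symmetry. We also leave open whether unbounded concentrating sequences exist when $1/p+1/q=(N-2)/N$.
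\end{Remark}

Let us describe the proof. For general $k$, a global variational problem among invariant functions may select a sphere of lower dimension inside $\{y=0\}$, or may have no solution. We therefore maximize the dual bilinear form under a small pointwise obstacle near $\{y=0\}$. The obstacle plays the role of the penalization of del Pino and Felmer \cite{DF}, and it is compatible with a sublinear power. Every peak of a maximizer uses more than half of the available mass. Hence there is only one peak, and the obstacle is not touched.

For an arbitrary layer, a translation identity of Esteban--Lions type \cite{EL} equates a boundary flux with a curvature term of order $\e$. We evaluate the flux by reflection and obtain \eqref{radius}. An estimate for the odd part of the profile gives \eqref{gap}. For uniqueness we subtract the identities of two layers, an idea used by Deng, Lin and Yan \cite{DLY} for bubbling solutions.

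Section \ref{s2} contains the reduction and the comparison estimates. Layers are constructed in Section \ref{s3}, and Theorem \ref{non} is proved in Section \ref{s4}. Section \ref{s5} derives the balance law. Section \ref{s6} completes the proof of Theorem \ref{main}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $L=-\Delta+1$, $t'=t/(t-1)$ and $\delta=1-1/p-1/q$. Thus \eqref{range} reads $0<\delta<2/N$. The number $\delta$ has the sign of $(p-1)(q-1)-1$.
\item $G_j$ is the decaying fundamental solution of $L$ in $\R^j$, and $G=G_N$.
\item $\mathcal L=\nabla u\cdot\nabla v+uv-u^p/p-v^q/q$, and $\nu$ is the outer unit normal.
\item Functions are extended by zero outside their domains. An integral over $\R^0$ is a point value.
\item $C,c$ are positive constants independent of small $\e$.
\end{itemize}

\section{Dimensional reduction and comparison estimates}\label{s2}
We work in $A_\e=A/\e$ with $(u,v)=(u_\e,v_\e)(\e\,\cdot)$. Let $K_\e$ be the inverse of $L$ in $A_\e$ with Dirichlet conditions. Then \eqref{sys} becomes
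\begin{equation}\label{resc}
u=K_\e v^{q-1},\qquad v=K_\e u^{p-1}.
\end{equation}
The operator $K_\e$ is symmetric, and $0\le K_\e g\le G_n*g$ for $g\ge0$. Its norm on every $L^t$ is at most one, and $\max K_\e1<1$. Solutions therefore satisfy
\begin{equation}\label{max}
\max u<(\max v)^{q-1},\qquad \max v<(\max u)^{p-1}.
\end{equation}

We regard invariant functions also as functions of $\xi=(s,z)\in\R^N$, where $s=|y|$, on
$$D_\e=\{\xi:s>0,\ a/\e<|\xi|<b/\e\}.$$
Then $\Delta_x=\Delta_\xi+\frac ks\partial_s$ and $\dist(x,\Gamma(r)/\e)=|\xi-(r/\e)e_1|$. Lebesgue measure on $A_\e$ corresponds to a constant multiple of
$$d\mu=w\,d\xi,\qquad w=(\e s/a)^k.$$
Put $\Omega_\e=\{\xi\in D_\e:w>2/3\}$. On this set $K_\e$ is controlled by the $N$-dimensional kernel.

\begin{Lemma}\label{kernel}
If $g\ge0$ is invariant and vanishes outside $\Omega_\e$, then $K_\e g\le C\,G*g$ in $\Omega_\e$. The convolution is taken in $\R^N$.
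\end{Lemma}
\begin{proof}
For $x=(s\omega,z)$ and $x'=(s'\omega',z')$ with $\omega,\omega'\in\mathbb S^k$, we have
$$|x-x'|^2=|\xi-\xi'|^2+ss'|\omega-\omega'|^2.$$
The kernel $G_n$ is radially decreasing, and the set $\{\omega':|\omega-\omega'|\le t\}$ has measure at most $Ct^k$. The layer cake formula gives
$$
\int_{\mathbb S^k}G_n(x-x')\,d\omega'\le C\int_{\R^k}G_n(\xi-\xi',\sqrt{ss'}\,\zeta)\,d\zeta=C(ss')^{-k/2}G(\xi-\xi').
$$
Multiply by $(s')^kg(\xi')$ and integrate, noting that $s'/s\le C$ for $\xi,\xi'\in\Omega_\e$.
\end{proof}

\begin{Lemma}\label{concave}
Let $u=K_\e g>0$ with $0\le g\in L^\infty$. Let $\Psi$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi'$ locally Lipschitz on $(0,\infty)$. Then
$$L\Psi(u)\ge\Psi(u)-u\Psi'(u),\qquad K_\e\bigl(\Psi(u)-u\Psi'(u)\bigr)\le\Psi(u)\qquad\text{in }A_\e.$$
\end{Lemma}
\begin{proof}
We have $-\Delta\Psi(u)\ge\Psi'(u)(g-u)\ge-u\Psi'(u)$. The second inequality follows from the first by the maximum principle.
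\end{proof}

If $\delta>0$, then $q>2$ and $(\sigma-1)(q-1)>1$. In this case we fix
\begin{equation}\label{theta}
\frac1{q-1}<\theta<\sigma-1,\qquad \eta=\theta(q-1)-1>0.
\end{equation}

\begin{Lemma}\label{decay}
Let $\delta>0$. Suppose that $u=K_\e g$ and $v=K_\e f$ are positive and bounded uniformly in $\e$, with $0\le f\le Cu^{p-1}$ and $0\le g\le Cv^{q-1}$. Then
\begin{equation}\label{comp}
v\le Cu^\theta,\qquad v^{q-1}\le Cu^{1+\eta}.
\end{equation}
Let $\varrho$ be the distance to a closed set, which may depend on $\e$, and suppose that
$$\lim_{R\to\infty}\limsup_{\e\to0}\sup_{\{\varrho\ge R\}}u=0.$$
Then, for every $c\in(0,1)$ and small $\e$, we have $u\le Ce^{-c\varrho}$ and $v\le Ce^{-c(\sigma-1)\varrho}$.
\end{Lemma}
\begin{proof}
Lemma \ref{concave} with $\Psi(t)=t^\theta$ gives $(1-\theta)K_\e u^\theta\le u^\theta$. Since $f\le Cu^\theta$, we obtain \eqref{comp}.

Fix $c<c_1<1$. By \eqref{comp}, for large $R$ the zero extension of $u$ satisfies $\Delta u\ge c_1^2u$ in $\{\varrho>R\}$. The average of $e^{c_1\omega\cdot x}$ over $\omega\in\mathbb S^{n-1}$ is a radial solution of the corresponding equation. It equals $1$ at the origin and is at least $C^{-1}e^{c|x|}$. Comparison gives
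\begin{equation}\label{ball}
u(x)\le Ce^{-ct}\sup_{B_t(x)}u\qquad\text{whenever }\Delta u\ge c_1^2u\text{ in }B_t(x).
\end{equation}
Taking $t=\varrho(x)-R$ proves the bound for $u$. The bound for $v$ follows because $\theta$ can be taken arbitrarily close to $\sigma-1$.
\end{proof}

\section{A dual problem with an obstacle and existence of layers}\label{s3}
Assume \eqref{range} and fix $\tau$ with $\delta<\tau<\min\{1,2/N\}$. Since $G\in L^1\cap L^{1/(1-\tau)}$, Young's inequality gives
\begin{equation}\label{young}
\|G*h\|_{t_2}\le C\|h\|_{t_1}\qquad\text{if }0\le1/t_1-1/t_2\le\tau.
\end{equation}
In particular,
$$\Lambda=\sup\Bigl\{\int_{\R^N}f\,(G*g):\|f\|_{p'}\le1,\ \|g\|_{q'}\le1\Bigr\}$$
is positive and finite. It is the norm of convolution with $G$ from $L^{q'}$ to $L^p$, and also from $L^{p'}$ to $L^q$.

Define the obstacle $\Pi_\e$ to be $+\infty$ in $\Omega_\e$ and $\e^{N+1}$ in $D_\e\setminus\Omega_\e$. Set
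$$
\mathcal A_t=\Bigl\{f\text{ invariant}:0\le f\le\Pi_\e,\ \int f^t\,d\mu\le1\Bigr\},\qquad
\Lambda_\e=\sup_{f\in\mathcal A_{p'},\,g\in\mathcal A_{q'}}\int fK_\e g\,d\mu.
$$

\begin{Lemma}\label{maximizer}
For small $\e$, the value $\Lambda_\e$ is attained by a pair $(f,g)$, and $\Lambda+o(1)\le\Lambda_\e\le C$. The functions $u=K_\e g$ and $v=K_\e f$ are positive, uniformly bounded and uniformly Lipschitz. Moreover,
\begin{equation}\label{EL}
f=\min\{(u/\lambda_1)^{p-1},\Pi_\e\},\qquad g=\min\{(v/\lambda_2)^{q-1},\Pi_\e\},
\end{equation}
where $\lambda_1,\lambda_2=\Lambda_\e+O(\e)$.
\end{Lemma}
\begin{proof}
\noindent\textit{Step 1: attainment.}
Since $|D_\e|+\mu(D_\e)\le C\e^{-N}$, the constant $\e^{N+1}$ has norm $O(\e)$ in every $L^t(D_\e)$ and $L^t(\mu)$. For admissible $f,g$, Lemma \ref{kernel} and H\"older's inequality yield
\begin{equation}\label{split}
K_\e g\le C\,G*(g1_{\Omega_\e})+\e^{N+1}\ \text{ in }\Omega_\e,\qquad
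\int_{D_\e\setminus\Omega_\e}fK_\e g\,d\mu\le C\e.
\end{equation}
By \eqref{young}, $\Lambda_\e\le C$, and $K_\e\mathcal A_{q'}$ is bounded in $L^{p_1}(\Omega_\e)$ for some $p_1>p$.

Fix $\e$. The admissible sets are weakly compact, so we may take a weakly convergent maximizing sequence $(f_j,g_j)$. By compactness of $K_\e$, the sequence $K_\e g_j$ converges in $L^{q'}(\mu)$. By interpolation it converges in $L^p(\Omega_\e)$. Outside $\Omega_\e$ the functions $f_j$ are uniformly bounded. Hence the weak limit $(f,g)$ is a maximizer.

\noindent\textit{Step 2: the lower bound.}
By the Riesz rearrangement inequality and density, $\Lambda$ is approached by nonnegative radial functions $f_0,g_0\in C_c(\R^N)$ of norms less than one. Translate them to the point $(a/\e+\e^{-1/2})e_1$. Since $w\to1$ on their supports, the translates are admissible for small $\e$. In coordinates centered at this point, the domains exhaust $\R^N$ and $k/s\to0$ locally. Thus $K_\e g_0$ converges locally uniformly to $G*g_0$, the only bounded solution of $LU=g_0$. This gives $\liminf\Lambda_\e\ge\Lambda$. In particular $u,v>0$.

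\noindent\textit{Step 3: the Euler equations.}
Let $f_\lambda=\min\{(u/\lambda)^{p-1},\Pi_\e\}$. By continuity there is $\lambda_1>0$ with $\int f_{\lambda_1}^{p'}\,d\mu=1$. At each point, $f_{\lambda_1}$ is the unique maximizer of $t\mapsto tu-\lambda_1t^{p'}/p'$ on $[0,\Pi_\e]$. If $f\ne f_{\lambda_1}$, integration gives $\int fu\,d\mu<\int f_{\lambda_1}u\,d\mu$, which is impossible. Hence $f=f_{\lambda_1}$. By \eqref{split},
$$\Lambda_\e=\lambda_1\int_{\Omega_\e}f^{p'}\,d\mu+O(\e)=\lambda_1(1+O(\e))+O(\e).$$
The argument for $g$ is the same.

\noindent\textit{Step 4: uniform bounds.}
Suppose that $f$ and $g$ are uniformly bounded in $L^{p'/t}(\Omega_\e)$ and $L^{q'/t}(\Omega_\e)$ for some $t\in(0,1]$. This is true for $t=1$. Put $t_1=\max\{0,t-(\tau-\delta)\}$. Then
$$\frac t{q'}-\frac{t_1}p=t\delta+\frac{t-t_1}p\in[0,\tau].$$
By \eqref{young} and \eqref{split}, $u$ is bounded in $L^{p/t_1}(\Omega_\e)$. So $f$ is bounded in $L^{p'/t_1}(\Omega_\e)$, and likewise $g$ in $L^{q'/t_1}(\Omega_\e)$. After finitely many steps we reach $t_1=0$, which is an $L^\infty$ bound. Elliptic estimates on unit balls of $A_\e$ finish the proof.
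\end{proof}

\begin{Lemma}\label{onepeak}
For every $t_0>0$, the diameter of $\{\xi\in D_\e:u(\xi)\ge t_0\}$ stays bounded as $\e\to0$.
\end{Lemma}
\begin{proof}
Suppose that $u(\xi_\e)\ge t_0$ along a sequence $\e\to0$. We claim that, along a subsequence,
\begin{equation}\label{mass}
\lim_{R\to\infty}\liminf_{\e\to0}\int_{B_R(\xi_\e)}f^{p'}\,d\mu\ge\frac23.
\end{equation}
Since the total mass is at most one, two such sequences of points cannot move infinitely far apart. So the claim proves the lemma.

From $u\le G_n*g$ we get $u\le\e^{N+1}+Ce^{-\dist(\cdot,\Omega_\e)/2}$. Hence $\xi_\e$ is at bounded distance from $\Omega_\e$, and $w\ge2/3-o(1)$ on each $B_R(\xi_\e)$. Translate $\xi_\e$ to the origin and pass to a subsequence. Then $\Lambda_\e\to\lambda\ge\Lambda$, the pair $(u,v)$ converges locally uniformly to some $(U_0,V_0)$, and $(f,g)$ converges weakly-$*$ in $L^\infty$ to some $(f_0,g_0)\in L^{p'}\times L^{q'}$.

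The zero extensions of $u,v$ are subsolutions, so $LU_0\le g_0$ and $LV_0\le f_0$ in $\R^N$. Since $U_0,V_0$ are bounded, this and \eqref{EL} give
$$
\lambda f_0^{1/(p-1)}\le U_0\le G*g_0,\qquad \lambda g_0^{1/(q-1)}\le V_0\le G*f_0.
$$
As $U_0(0)\ge t_0$, neither $g_0$ nor $f_0$ vanishes identically. Taking norms and using $\lambda\ge\Lambda$, we find
$$\|f_0\|_{p'}\le\|g_0\|_{q'}^{p-1}\le\|f_0\|_{p'}^{(p-1)(q-1)}.$$
Thus $\|f_0\|_{p'}\ge1$, and weak lower semicontinuity gives \eqref{mass}.
\end{proof}

\begin{Proposition}\label{exist}
If \eqref{range} holds, there is a $k$-layer defined for all small $\e$.
\end{Proposition}
\begin{proof}
We have $\int u^p\,d\mu\ge\lambda_1^p$, $\int u^{q'}d\mu\le1$ and $q'<p$. Hence $\max u\ge c$. Let $(s_\e,z_\e)$ be a maximum point. Then $(s_\e,-z_\e)$ is also one, and Lemma \ref{onepeak} gives $|z_\e|\le C$. Put $r_\e=\e|(s_\e,z_\e)|\in(a,b)$ and $\varrho=|\xi-(r_\e/\e)e_1|$. Since $\varrho(s_\e,z_\e)\le C$, Lemmas \ref{onepeak} and \ref{decay} give $u+v\le Ce^{-c\varrho}$.

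Outside $\Omega_\e$ we have $\varrho\ge c/\e$. The obstacle in \eqref{EL} is therefore not reached for small $\e$, and
$$Lu=(v/\lambda_2)^{q-1},\qquad Lv=(u/\lambda_1)^{p-1}\qquad\text{in }A_\e.$$
Since $(p-1)(q-1)\ne1$, the equations $t_1=(\lambda_2t_2)^{q-1}$ and $t_2=(\lambda_1t_1)^{p-1}$ have a unique positive solution. It is bounded above and away from zero. The pair $(t_1u,t_2v)$ solves \eqref{resc}, and it is classical by Schauder theory. After scaling back it satisfies \eqref{layer}.
\end{proof}

\section{Necessity of the exponent condition}\label{s4}
\begin{proof}[Proof of Theorem \ref{non}]
\noindent\textit{Step 1: $\delta>0$.}
If $\delta=0$, the inequalities \eqref{max} are incompatible. If $\delta<0$, we use an argument given for $\R^N$ in \cite[Section 2]{GP}. Let $B_2(x)\subset A_\e$, and let $m_1,m_2>0$ be the infima of $u,v$ on $B_1(x)$. Comparison in $B_2(x)$ gives $m_1\ge cm_2^{q-1}$ and $m_2\ge cm_1^{p-1}$. Since $(p-1)(q-1)<1$, we get $m_1\ge c$. This contradicts the convergence to zero.

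\noindent\textit{Step 2: estimates away from the sphere.}
Testing the equations shows that $M:=\int_{A_\e}u^p=\int_{A_\e}v^q$. Let $\theta$ be as in \eqref{theta}. Where $v>u$, Lemma \ref{concave} and $\theta<p-1\le q-1$ give
$$L\Bigl(v-u-\frac{u^\theta}{1-\theta}\Bigr)\le u^{p-1}-u^{q-1}-u^\theta\le0.$$
By the maximum principle, $v\le u+u^\theta/(1-\theta)$ in $A_\e$. Comparisons of this kind are familiar for the Lane--Emden system; see \cite{So}.

Let $T(t)$ be the $t/\e$-neighborhood of $\Gamma(r)/\e$, and fix $r_1>0$. Outside $T(r_1/4)$ we have $u\to0$ uniformly. Hence $v\le Cu^\theta$, $v^{q-1}\le u/2$ and $\Delta u\ge u/2$ there. Since $\|u\|_{q'}\le M^{1/q'}$, the mean value inequality gives $u\le C\min\{1,M^{1/q'}\}$ outside $T(r_1/2)$. By \eqref{ball} and local gradient estimates, outside $T(r_1)$ we have
$$u+|\nabla u|\le Cm_\e,\qquad v+|\nabla v|\le Cm_\e^\theta,\qquad m_\e:=e^{-c/\e}\min\{1,M^{1/q'}\}.$$
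Since $1+\theta>q'$ and $|A_\e|\le C\e^{-n}$, it follows that
\begin{equation}\label{outer}
\int_{A_\e\setminus T(r_1)}\bigl(|\nabla u||\nabla v|+u^p+v^q\bigr)=o(M).
\end{equation}

\noindent\textit{Step 3: a Pohozaev inequality.}
For a smooth vector field $X$ with divergence $h$, the Rellich--Pohozaev identity for systems (see \cite{Mi}) reads
\begin{equation}\label{poh}
\int_{\partial A_\e}u_\nu v_\nu\,X\cdot\nu=\int_{A_\e}\bigl(\nabla u\cdot(DX+DX^T)\nabla v-h\mathcal L\bigr).
\end{equation}
It is obtained by integrating the divergence of $(X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u-\mathcal LX$.

We use a truncation of Passaseo's vector field \cite{Pa}. Fix $r_0\in(a,b)$ and $0<r_1<a-a^2/r_0$. Let $\chi\ge0$ be smooth, with $\chi=0$ on $[0,a^2/r_0]$ and $\chi=1$ on $[a-r_1,\infty)$. Put
$$X(x)=\chi(\e|y|)\Bigl(x-\frac{r_0}{\e|y|}(y,0)\Bigr).$$
Since $X\cdot x=\chi(\e|y|)(|x|^2-r_0|y|/\e)$, we have $X\cdot\nu\ge0$ on both boundary spheres. Also $|DX|\le C$ and $|\Delta h|\le C\e^2$. In $T(r_1)$ the matrix $DX$ is symmetric, $DX\,\nabla v=\nabla v$ by the symmetry of $v$, and
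$$|h-N|=k\Bigl|1-\frac{r_0}{\e|y|}\Bigr|\le C_0(|r-r_0|+r_1),$$
with $C_0$ independent of $r_0,r_1$. By \eqref{outer} and \eqref{poh},
$$0\le\int_{A_\e}\Bigl((2-h)\nabla u\cdot\nabla v-huv+h\Bigl(\frac{u^p}p+\frac{v^q}q\Bigr)\Bigr)+o(M).$$
Now insert $2\nabla u\cdot\nabla v=\Delta(uv)-2uv+u^p+v^q$ and integrate by parts. No boundary term appears, because $uv$ and its gradient vanish on $\partial A_\e$. We obtain
$$(2-C\e^2)\int_{A_\e}uv\le\bigl(2-N\delta+2C_0(|r-r_0|+r_1)+o(1)\bigr)M.$$
Letting $\e\to0$, then $r_1\to0$ and $r_0\to r$, gives
$$\limsup_{\e\to0}\frac2M\int_{A_\e}uv\le2-N\delta.$$
Thus $\delta\le2/N$. If the solutions are uniformly bounded, \eqref{comp} gives $M=\int v^q\le C\int uv$. In that case $\delta<2/N$.
\end{proof}

\section{The limiting profile and a balance law}\label{s5}
From now on \eqref{range} holds, $(u,v)$ is an arbitrary rescaled $k$-layer, and $x=(x_1,z)$ denotes a point of $\R^N$. We use the following result, written with our exponents.

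\begin{Proposition}[{Guo and Pu \cite[Theorem 1.1]{GP}}]\label{GP}
Let $N\ge1$ and let $p,q>1$ satisfy \eqref{range}. Up to a common translation, the system
$$LU=V^{q-1},\qquad LV=U^{p-1}\qquad\text{in }\R^N$$
has exactly one positive solution with $U\in W^{2,q'}\cap L^p$ and $V\in W^{2,p'}\cap L^q$. It is smooth, radial and strictly decreasing about a common center. With $P=(p-1)U^{p-2}$ and $Q=(q-1)V^{q-2}$, the bounded solutions of
$$L\varphi=Q\psi,\qquad L\psi=P\varphi\qquad\text{in }\R^N$$
are the linear combinations of the pairs $(\partial_jU,\partial_jV)$, $1\le j\le N$.
\end{Proposition}

For $N\ge2$ and $p,q>2$, this result is attributed in \cite{GP} to Cassani and Romani. We center $(U,V)$ at the origin. Since $U(0)=(G*V^{q-1})(0)<V(0)^{q-1}$, the Hessian $D^2U(0)$ is negative definite. The same holds for $V$. We put
$$E=2\int_{\R^N}\partial_1U\,\partial_1V>0.$$

Let $D_\e'=D_\e\cap\{s>a/(2\e)\}$. Let $S^-$ and $S^+$ be the parts of $\partial D'_\e$ on the inner and outer spheres. Define the fluxes
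$$\mathcal F^\pm(\varphi,\psi)=\int_{S^\pm}\varphi_\nu\psi_\nu|\nu_1|\,dS.$$

\begin{Lemma}\label{profile}
For small $\e$, each of $u,v$ has exactly one maximum point in $D_\e$. These points have the form $\xi_\e=(r^u_\e/\e)e_1$ and $(r_\e^v/\e)e_1$, and their distance tends to zero. Moreover $(u,v)(\xi_\e+\cdot)\to(U,V)$ in $C^2_{\rm loc}$. The number $d=(r_\e^u-a)/\e$ satisfies $d\to\infty$ and $d\le C|\log\e|$, and
\begin{equation}\label{balance}
\mathcal F^-(u,v)=\Bigl(\frac{kE}a+o(1)\Bigr)\e.
\end{equation}
\end{Lemma}
\begin{proof}
By local elliptic estimates, $\nabla u$ and $\nabla v$ also decay exponentially away from $(r_\e/\e)e_1$. By \eqref{max}, both maxima exceed one. They are therefore attained at bounded distance from this point. The reduced equations give
$$\dv_\xi(u_s\nabla v+v_s\nabla u-\mathcal Le_1)=-\frac{2k}su_sv_s.$$
Integrating over $D_\e'$, we get
\begin{equation}\label{identity}
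\mathcal F^-(u,v)-\mathcal F^+(u,v)=2k\int_{D'_\e}\frac{u_sv_s}s\,d\xi+O(e^{-c/\e}),
\end{equation}
where the error is the integral over the flat face $s=a/(2\e)$. The right-hand side is $O(\e)$.

Suppose that, along a sequence, $(r_\e/\e)e_1$ stays at bounded distance from one of $S^\pm$. After translation, a subsequence of $(u,v)$ converges locally in $C^1$, up to the boundary, to a positive Dirichlet solution in a half-space. By Hopf's lemma, $u_\nu v_\nu|\nu_1|\ge c$ on a unit patch of that sphere. Since $u_\nu v_\nu\ge0$ everywhere, the corresponding flux is bounded away from zero. The other flux is exponentially small. This contradicts \eqref{identity}.

Now let $\xi_\e$ be a maximum point of $u$. Every subsequential limit of $(u,v)(\xi_\e+\cdot)$ is a positive, exponentially decaying entire solution whose first component is maximal at zero. It equals $(U,V)$ by Proposition \ref{GP}. The convergence is in $C^2_{\rm loc}$ and the limiting Hessians are negative definite. Hence both maximum points are unique, and their distance tends to zero. By the symmetry $z\mapsto-z$, they lie on $\{z=0\}$.

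By dominated convergence, the right-hand side of \eqref{identity} is $k\e(E+o(1))/r_\e^u$. Therefore $c\e\le\mathcal F^-(u,v)\le Ce^{-cd}$, and $d\le C|\log\e|$. In particular $r_\e^u\to a$ and $\mathcal F^+(u,v)=O(e^{-c/\e})$. This proves \eqref{balance}.
\end{proof}

Put $\varrho=|\xi-\xi_\e|$. Lemma \ref{decay} gives, for every $c\in(0,1)$ and some $\gamma>1$,
\begin{equation}\label{sharp}
u\le Ce^{-c\varrho},\qquad v\le Ce^{-c(\sigma-1)\varrho},\qquad v^{q-1}\le Ce^{-\gamma\varrho}.
\end{equation}
The same bounds hold for $(U,V)$, with $|x|$ in place of $\varrho$. To obtain exact asymptotics, set
$$Z(x)=(1+|x|)^{-\kappa}e^{-|x|},\qquad [h]=\|h/Z\|_1+\|h/Z\|_{N+1},\qquad\Theta(t)=t^{-\beta}e^{-\sigma t}.$$
We also write $Z(t)$ for real $t$. Recall that, as $|x|\to\infty$,
$$G=(c_N+o(1))Z,\qquad \nabla G=-\Bigl(c_N\frac x{|x|}+o(1)\Bigr)Z,\qquad c_N=\tfrac12(2\pi)^{-\kappa}.$$

\begin{Lemma}\label{far}
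If $[h]<\infty$, then $|G*h|+|\nabla G*h|\le C[h]Z$. If $|x|\to\infty$ and $x/|x|\to-e_1$, then both $(G*h)(x)/Z(x)$ and $(\partial_1G*h)(x)/Z(x)$ tend to $c_N\int_{\R^N}he^{-x_1}$.
\end{Lemma}
\begin{proof}
For $|x-x'|\ge1$, use $(G+|\nabla G|)(x-x')\le CZ(x-x')\le CZ(x)/Z(x')$. For $|x-x'|\le1$, use $Z(x')\le CZ(x)$, H\"older's inequality and $G,\nabla G\in L^{(N+1)/N}$. This gives the bound. For compactly supported $h$, the limits follow from the asymptotics of $G$. The general case follows by truncation and the bound.
\end{proof}

Since $U=G*V^{q-1}$ is radial, Lemma \ref{far} gives
$$\lim_{|x|\to\infty}U/Z=\alpha:=c_N\int_{\R^N}V^{q-1}e^{-x_1}>0.$$
We also have
\begin{equation}\label{UV}
\begin{gathered}
cZ\le U\le CZ,\qquad|\nabla U|\le CU,\qquad|\nabla V|\le CV,\\
V(x)\le C\Theta(|x|)e^{|x|}\quad\text{for }|x|\ge1.
\end{gathered}
\end{equation}
The bounds on $U$ follow from the lemma, and they give $|\nabla V|\le G*(P|\nabla U|)\le CV$. For the last bound we use $V\le C\,G*Z^{p-1}$ and distinguish three cases. If $p>2$, apply Lemma \ref{far}. If $p=2$, use $Z\le CG$ and $2G*G=-(N-2)G-x\cdot\nabla G$. If $p<2$, use $G*Z^{p-1}\le Z^{p-1}\int GZ^{1-p}$.

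We next flatten the inner boundary. Set
$$H=\{x_1>-d\},\qquad\bar x=(-2d-x_1,z),\qquad J(x)=\bigl(x_1+d+\sqrt{a^2/\e^2-|z|^2},\,z\bigr).$$
Then $|J(x)-\xi_\e-x|\le C\e|z|^2$. Fix $r_1>0$ so small that $J$ maps $H\cap B_{r_1/\e}$ into $D'_\e$, and that $\gamma\varrho(J(x))\ge\gamma_1|x|$ on this set for some $\gamma_1>1$. Let $\chi\in C_c^\infty(B_{r_1};[0,1])$ equal one near zero. For an invariant function $h$, define
$$\hat h(x)=\chi(\e x)h(J(x))\quad\text{in }H\cap B_{r_1/\e},\qquad\hat h=0\quad\text{elsewhere}.$$

\begin{Lemma}\label{flat}
Let $\varphi=K_\e h_1$ and $\psi=K_\e h_2$, where $h_1,h_2$ are invariant and $|h_i|\le Ce^{-c\varrho}$. Then
\begin{gather}
\|L\hat\varphi-\hat h_1\|_{L^{N+1}(H)}\le C\e,\label{err}\\
\hat\varphi(x)=(G*\hat h_1)(x)-(G*\hat h_1)(\bar x)+O(\e)\quad\text{in }C^1(\overline H),\label{rep}
\end{gather}
and likewise for $\psi$. If moreover $|h_1|\le Ce^{-\gamma\varrho}$, then
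\begin{equation}\label{flux}
\mathcal F^-(\varphi,\psi)=2\int_H(\partial_1G*\hat h_1)(\bar x)\,\hat h_2(x)\,dx+o(\e).
\end{equation}
\end{Lemma}
\begin{proof}
Since $|\varphi|\le G_n*|h_1|$, the function $\varphi$ decays exponentially in $\varrho$. So do its $W^{2,N+1}$ and $C^1$ norms on unit balls. The flattening, the cutoff and the term $\frac ks\partial_s$ produce an error bounded by
$$C\e(1+|x|)\bigl(|\varphi|+|\nabla\varphi|+|D^2\varphi|\bigr)(J(x)).$$
This gives \eqref{err}. The Green function of $H$ is $G(x-x')-G(\bar x-x')$, and $G,\nabla G\in L^{(N+1)/N}$. Hence \eqref{rep} follows.

On $S^-$ we have $|\nu_1|\,dS=dz$ and $\varphi_\nu\psi_\nu=(1+O(\e^2|z|^2))\varphi_s\psi_s$. Thus
$$\mathcal F^-(\varphi,\psi)=\int_{\partial H}\partial_1\hat\varphi\,\partial_1\hat\psi\,dz+O(\e^2).$$
Let $\Phi(x)=2(\partial_1G*\hat h_1)(\bar x)$. Then $L\Phi=0$ in $H$, and $|\Phi(x)|\le CZ(\bar x)$ by Lemma \ref{far}. By \eqref{rep}, $\partial_1\hat\varphi=\Phi+O(\e)$ on $\partial H$. Green's formula gives
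$$\int_{\partial H}\Phi\,\partial_1\hat\psi\,dz=\int_H\Phi\,L\hat\psi\,dx.$$
Since $d\to\infty$, both $\int_{\partial H}|\partial_1\hat\psi|$ and $\|\Phi\|_{L^{(N+1)/N}(H)}$ tend to zero. With \eqref{err} for $\psi$, this proves \eqref{flux}.
\end{proof}

We apply the lemma with $h_1=v^{q-1}$ and $h_2=u^{p-1}$. The functions $\hat h_1,\hat h_2$ differ from $\hat v^{q-1},\hat u^{p-1}$ by $O(e^{-c/\e})$, and only inside $B_{r_1/\e}$. So we may use the latter instead. Put $W=G*\hat v^{q-1}$. By \eqref{sharp} and dominated convergence, $[\hat v^{q-1}-V^{q-1}]\to0$. Consequently,
\begin{equation}\label{W}
\begin{gathered}
|W-U|+|\nabla W-\nabla U|\le o(1)Z\quad\text{uniformly in }\R^N,\\
\hat u=u_0+O(\e)\ \text{ in }C^1(\overline H),\qquad 0\le u_0(x):=W(x)-W(\bar x)\le CZ(x).
\end{gathered}
\end{equation}

\section{Location and uniqueness of layers}\label{s6}
\subsection{The distance to the boundary}
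Write $t=x_1+d$. For $R>2$ and large $d$, define subsets of $H$ by
$$
H_R=\begin{cases}
\{|x|\le R\}&\text{if }p>2,\\
\{d/R\le t\le d-d/R,\ |z|\le R\sqrt d\}&\text{if }p=2,\\
\{1/R\le t\le R,\ |z|\le R\sqrt d\}&\text{if }p<2.
\end{cases}
$$
The next lemma shows that these sets carry the integral in \eqref{flux}.

\begin{Lemma}\label{tails}
We have
$$\int_{\partial H}Z+\int_HZ(\bar x)\,dx\le Ce^{-d},\qquad\int_HZ(x)^{p-1}Z(\bar x)\,dx\le C\Theta(d),$$
and
$$\lim_{R\to\infty}\limsup_{d\to\infty}\frac1{\Theta(d)}\int_{H\setminus H_R}Z(x)^{p-1}Z(\bar x)\,dx=0.$$
\end{Lemma}
\begin{proof}
From $|x|-|x_1|\ge|z|^2/(2|x_1|+|z|)$ we obtain
\begin{equation}\label{slice}
Z(x)\le CZ(x_1)\exp\Bigl(-\frac{|z|}{3\sqrt{1+|x_1|}}\Bigr).
\end{equation}
Hence $\int Z(x)\,dz\le Ce^{-|x_1|}$, which gives the first bound.

If $p>2$, the other assertions follow from $Z(\bar x)\le Z(2d)/Z(x)$ and $Z^{p-2}\in L^1$. If $p\le2$, use $Z(\bar x)\le Z(d+t)$ and \eqref{slice} to get
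$$\int Z(x)^{p-1}Z(\bar x)\,dz\le Cd^{-\kappa}e^{-d-t}(1+|d-t|)^{(2-p)\kappa}e^{-(p-1)|d-t|}.$$
For $p=2$, the right-hand side is at most $Cd^{-1}\Theta(d)e^{-2(t-d)_+}$. For $p<2$, it is at most $C\Theta(d)(1+t)^\kappa e^{-(2-p)t}$. When $t\le d$, restricting the integral to $|z|>R\sqrt d$ gains a factor $Ce^{-cR}$. Integration in $t$ completes the proof.
\end{proof}

With $\mathrm B$ denoting the Euler beta function, define
\begin{equation}\label{cstar}
c_*=\frac{\sigma^\beta C_*}E,\qquad
C_*=\begin{cases}
2^{1-\kappa}\alpha\int_{\R^N}U^{p-1}e^{-x_1}&\text{if }p>2,\\
2\pi^\kappa\alpha^2&\text{if }p=2,\\
(2\pi/p)^\kappa\alpha^p\,\mathrm B(p,1-p/2)&\text{if }p<2.
\end{cases}
\end{equation}

\begin{Proposition}\label{location}
Every $k$-layer satisfies \eqref{radius}. More precisely,
\begin{equation}\label{law}
C_*\Theta(d)=\Bigl(\frac{kE}a+o(1)\Bigr)\e,\qquad\e^{\sigma-1}e^{-d}=o(\e).
\end{equation}
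\end{Proposition}
\begin{proof}
\noindent\textit{Step 1: the interaction integral.}
We claim that
\begin{equation}\label{inter}
I:=2\int_H(\partial_1W)(\bar x)\,u_0^{p-1}\,dx=(C_*+o(1))\Theta(d).
\end{equation}
By Lemma \ref{tails}, it suffices to integrate over $H_R$ and then let $R\to\infty$. Uniformly on $H_R$ we have $|\bar x|\to\infty$ and $\bar x/|\bar x|\to-e_1$. Thus \eqref{W} and Lemma \ref{far} give
$$(\partial_1W)(\bar x)=(\alpha+o(1))Z(\bar x).$$

If $p>2$, then $u_0\to U$ and $Z(\bar x)/\Theta(d)\to2^{-\kappa}e^{-x_1}$ on $H_R$. This gives \eqref{inter}.

If $p\le2$, then on $H_R$ we also have $|x|\to\infty$, $x/|x|\to-e_1$ and $Z(\bar x)\le(1-c_R)Z(x)$ with $c_R>0$. Hence
\begin{equation}\label{u0}
u_0=(\alpha+o(1))\bigl(Z(x)-Z(\bar x)\bigr)\quad\text{on }H_R.
\end{equation}
Put $z=\sqrt d\,\zeta$, so that $dz=d^\kappa d\zeta$. For $p=2$ write $t=\vartheta d$. Then $Z(\bar x)=o(Z(x))$ and
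$$Z(x)Z(\bar x)=(1+o(1))\,d^{-2\kappa}e^{-2d}(1-\vartheta^2)^{-\kappa}e^{-|\zeta|^2/(1-\vartheta^2)}.$$
Integration over $\zeta\in\R^{N-1}$ and $\vartheta\in(0,1)$ gives $I/\Theta(d)\to2\pi^\kappa\alpha^2$.

For $p<2$, the quotients $Z(x)/Z(d)$ and $Z(\bar x)/Z(d)$ tend to $e^{t-|\zeta|^2/2}$ and $e^{-t-|\zeta|^2/2}$. Therefore
$$\frac I{\Theta(d)}\to2\alpha^p\int_{\R^{N-1}}e^{-p|\zeta|^2/2}\,d\zeta\int_0^\infty(2\sinh t)^{p-1}e^{-t}\,dt.$$
The last integral equals $\frac12\mathrm B(p,1-p/2)$. This proves \eqref{inter}.

\noindent\textit{Step 2: solving the balance law.}
By \eqref{W}, $\hat u^{p-1}=u_0^{p-1}+O(\e^{\sigma-1})$. Combining \eqref{balance}, \eqref{flux}, \eqref{inter} and Lemma \ref{tails}, we get
$$\Bigl(\frac{kE}a+o(1)\Bigr)\e=(C_*+o(1))\Theta(d)+O(\e^{\sigma-1}e^{-d}).$$
If $p\ge2$, the last term is $o(\e)$. If $p<2$, then $p(2-p)<1$, and so
$$\e^{p-1}e^{-d}=o\bigl(\e^{p-1}\Theta(d)^{2-p}\bigr)=o(\e+\Theta(d)).$$
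This proves \eqref{law}. Taking logarithms gives
$$\sigma d+\beta\log d=|\log\e|+\log\frac{aC_*}{kE}+o(1).$$
Hence $\log d=\log|\log\e|-\log\sigma+o(1)$, and \eqref{radius} follows.
\end{proof}

\subsection{The distance between the two spheres of maxima}
We shall use the elementary inequality
\begin{equation}\label{elem}
t_1^\lambda-t_2^\lambda\le\max\{1,\lambda\}\,t_1^{\lambda-1}(t_1-t_2)\qquad(t_1>t_2\ge0,\ \lambda>0).
\end{equation}

\begin{Proposition}\label{separation}
Every $k$-layer satisfies \eqref{gap}.
\end{Proposition}
\begin{proof}
Let $x^*=(-x_1,z)$, and set
$$\varphi(x)=\hat u(x)-\hat u(x^*),\qquad\psi(x)=\hat v(x)-\hat v(x^*).$$
We use the spaces $\mathcal X=L^1(U^{p-1}dx)$ and $\mathcal Y=L^1(V^{q-1}dx)$. By Fubini's theorem,
\begin{equation}\label{fub}
\|G*h\|_{\mathcal X}\le\int|h|V,\qquad\|G*h\|_{\mathcal Y}\le\int|h|U.
\end{equation}

\noindent\textit{Step 1: a linear system with errors of order $\e$.}
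By \eqref{err}, the zero extension of $\hat u$ satisfies
$$\hat u=G*\hat v^{q-1}-B_u+O(\e)\quad\text{in }\R^N,\qquad B_u(x)=\int_{\partial H}G(x-x')\,\partial_1\hat u(x')\,dz'\ge0.$$
The analogous formula holds for $\hat v$. By \eqref{UV}, \eqref{W}, Lemma \ref{tails} and \eqref{law},
$$\|B_u\|_{\mathcal X}=\int_{\partial H}V\partial_1\hat u\le C\int_{\partial H}V(Z+\e)\le C\e.$$
For $B_v$, we use Green's formula with the function $G(\bar x)$, which is annihilated by $L$ in $H$:
$$\|B_v\|_{\mathcal Y}=\int_{\partial H}U\partial_1\hat v\le C\int_HG(\bar x)L\hat v\le C\bigl(\Theta(d)+\e^{\sigma-1}e^{-d}+\e\bigr)\le C\e.$$

By \eqref{W}, $\hat u\le C(U+\e)$, and hence $\hat v\le C(V+\e^{\sigma-1})$. On $\{U\ge\e,\ x_1\ge0\}$ we have $|x|\le Cd$ and $|\bar x|^2\ge|x|^2+4d^2$. Thus $Z(\bar x)=o(Z(x))$ and $\hat u=(1+o(1))U+O(\e)$ there. For a large fixed $M$, it follows that $\max\{\hat u(x),\hat u(x^*)\}$ is comparable to $U(x)$ on $\{U\ge M\e\}$. By \eqref{elem} and $q>2$, we can write
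\begin{align*}
\hat u^{p-1}(x)-\hat u^{p-1}(x^*)&=P_\e\varphi,&&0\le P_\e\le CP,&&\text{on }\{U\ge M\e\},\\
\hat v^{q-1}(x)-\hat v^{q-1}(x^*)&=Q_\e\psi,&&0\le Q_\e\le CQ,&&\text{on }\{V\ge\e^{\sigma-1}\}.
\end{align*}
Here $P_\e,Q_\e$ are the difference quotients, taken as derivatives where the two values agree. We extend them by zero. Then $P_\e\to P$ and $Q_\e\to Q$ pointwise.

Outside the second set, the difference of the powers of $\hat v$ is $O(\e^{(\sigma-1)(q-1)})=O(\e)$. Outside the first set, the difference of the powers of $\hat u$ is $O(\e^{p-1})$, and
$$\e^{p-1}\int_{\{U<M\e\}}U\le C\e^{p+1-\sigma}\int U^{\sigma-1}\le C\e.$$
With \eqref{fub}, these estimates give
\begin{equation}\label{odd}
\|\varphi-G*(Q_\e\psi)\|_{\mathcal X}+\|\psi-G*(P_\e\varphi)\|_{\mathcal Y}\le C\e.
\end{equation}
Put $m=\|\psi\|_{\mathcal Y}$. Then $\|\varphi\|_{\mathcal X}\le C(m+\e)$. By \eqref{err}, $L\varphi-Q_\e\psi$ and $L\psi-P_\e\varphi$ are $O(\e)$ in $L^{N+1}(B_2)$. Interior estimates give
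\begin{equation}\label{loc}
\|\varphi\|_{W^{2,N+1}(B_1)}+\|\psi\|_{W^{2,N+1}(B_1)}\le C(m+\e).
\end{equation}

\noindent\textit{Step 2: $m=O(\e)$.}
Suppose that $m/\e\to\infty$ along a sequence. Convolution with $G$ is compact from $L^1(U\,dx)$ to $\mathcal Y$. Indeed, it is bounded into $W^{1,1}_{\rm loc}$, and Lemma \ref{far} gives
$$\int_{|x|>R}|G*h|\,V^{q-1}\le C\bigl[V^{q-1}1_{\{|x|>R\}}\bigr]\int|h|U,$$
where the bracket tends to zero as $R\to\infty$.

By \eqref{odd}, a subsequence of $\psi/m$ converges in $\mathcal Y$ to an odd function $\psi_0$ of norm one. By \eqref{fub}, \eqref{odd} and dominated convergence, $\varphi/m$ converges in $\mathcal X$ to $\varphi_0=G*(Q\psi_0)$, and $\psi_0=G*(P\varphi_0)$. Since $\hat u$ is maximal at zero, \eqref{loc} gives $\partial_1\varphi_0(0)=0$.

On $\Sigma=\{x_1>0\}$, let $G_+$ be the operator with the positive symmetric kernel $G(x-x')-G(x^*-x')$. It agrees with convolution by $G$ on odd functions. The functions $\dot U=-\partial_1U$ and $\dot V=-\partial_1V$ satisfy $\dot U=G_+(Q\dot V)>0$ and $\dot V=G_+(P\dot U)>0$ in $\Sigma$. Therefore
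\begin{align*}
\int_\Sigma P\dot U|\varphi_0|&\le\int_\Sigma P\dot U\,G_+(Q|\psi_0|)=\int_\Sigma Q\dot V|\psi_0|\\
&\le\int_\Sigma Q\dot V\,G_+(P|\varphi_0|)=\int_\Sigma P\dot U|\varphi_0|.
\end{align*}
These integrals are finite by \eqref{UV}, so equality holds throughout. This forces $\psi_0$ to have one sign in $\Sigma$, say $\psi_0\ge0$. Then $\varphi_0>0$ and $L\varphi_0\ge0$ in $\Sigma$. Hopf's lemma gives $\partial_1\varphi_0(0)>0$, a contradiction.

\noindent\textit{Step 3: conclusion.}
By \eqref{loc}, $2\partial_1\hat v(0)=\partial_1\psi(0)=O(\e)$. Near zero we have $\partial_1^2\hat v\le-c$. By Lemma \ref{profile}, $\partial_1\hat v$ vanishes at the point $\e^{-1}(r^v_\e-r_\e^u)e_1$, which tends to zero. Hence this point is $O(\e)$.
\end{proof}

\subsection{Uniqueness and proof of the main theorem}
\begin{Proposition}\label{unique}
Two $k$-layers coincide for all sufficiently small $\e$ for which both are defined.
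\end{Proposition}
\begin{proof}
Suppose that $(u_1,v_1)\ne(u_2,v_2)$ along a sequence $\e\to0$. Then $u_1\ne u_2$. We use the point $\xi_\e$ and the flattening associated with $u_1$. By \eqref{radius}, the maximum points of $u_1$ and $u_2$ are at distance $o(1)$. So both pairs, centered at $\xi_\e$, converge to $(U,V)$, and \eqref{W}, \eqref{inter} and \eqref{u0} apply to both. Put
\begin{gather*}
m=\sup\frac{|u_1-u_2|}{u_1+u_2}\in(0,1],\qquad\varphi=\frac{u_1-u_2}m,\qquad\psi=\frac{v_1-v_2}m,\\
h_1=\frac{v_1^{q-1}-v_2^{q-1}}m,\qquad h_2=\frac{u_1^{p-1}-u_2^{p-1}}m.
\end{gather*}
Then $\varphi=K_\e h_1$ and $\psi=K_\e h_2$. From \eqref{elem} and the positivity of $K_\e$ we obtain, in this order,
\begin{equation}\label{dom}
|h_2|\le C(u_1^{p-1}+u_2^{p-1}),\quad|\psi|\le C(v_1+v_2),\quad|h_1|\le C(v_1^{q-1}+v_2^{q-1}).
\end{equation}
Along a subsequence, $(\hat\varphi,\hat\psi)$ converges in $C^1_{\rm loc}$ to a bounded solution of the linearized system which is even in $z$. By Proposition \ref{GP}, the limit is $\lambda(\partial_1U,\partial_1V)$ for some $\lambda\in\R$.

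\noindent\textit{Step 1: $\lambda\ne0$.}
Fix $t_0>0$. Lemma \ref{concave} with $\Psi'(t)=(t_0^\eta-t^\eta)_+$ gives
$$K_\e\bigl(\min\{u_i,t_0\}^{1+\eta}\bigr)\le\frac{1+\eta}\eta\,t_0^\eta u_i.$$
Choose $R$ such that $u_1,u_2\le t_0$ on $\{\varrho\ge R\}$. By \eqref{comp} and \eqref{dom}, we have $|h_1|\le C\sum_i\min\{u_i,t_0\}^{1+\eta}$ there. If $\lambda=0$, then $|h_1|\le o(1)v_1^{q-1}$ on $\{\varrho\le R\}$. Applying $K_\e$ yields
$$|\varphi|\le(Ct_0^\eta+o(1))(u_1+u_2).$$
For small $t_0$ this contradicts the definition of $m$.

\noindent\textit{Step 2: the difference of the balance laws.}
Subtract the identities \eqref{identity} for the two layers and divide by $m$. By \eqref{dom}, the functions $\varphi,\psi$ and their gradients decay exponentially in $\varrho$. So the terms on $S^+$ and on the flat face remain exponentially small. Thus
\begin{equation}\label{diff}
\mathcal F^-(\varphi,v_1)+\mathcal F^-(u_2,\psi)=\frac{2k\e}a\Bigl(\lambda\int_{\R^N}\partial_1(\partial_1U\,\partial_1V)+o(1)\Bigr)=o(\e).
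\end{equation}

We evaluate the left-hand side with \eqref{flux}. In both terms the integrand is bounded by $CZ(\bar x)(Z(x)^{p-1}+\e^{\sigma-1})$. By Lemma \ref{tails} and \eqref{law}, it again suffices to integrate over $H_R$ and let $R\to\infty$.

We have $[\hat h_1-\lambda\partial_1(V^{q-1})]\to0$ and $c_N\int\partial_1(V^{q-1})e^{-x_1}=\alpha$. Lemma \ref{far} gives $(\partial_1G*\hat h_1)(\bar x)=(\lambda\alpha+o(1))Z(\bar x)$ on $H_R$. The computation of \eqref{inter} then yields
$$\mathcal F^-(\varphi,v_1)=(\lambda+o(1))C_*\Theta(d).$$

For the second term, suppose first that $p>2$. Then $\hat h_2\to\lambda\partial_1(U^{p-1})$ on $H_R$, and $\int\partial_1(U^{p-1})e^{-x_1}=\int U^{p-1}e^{-x_1}$.

Suppose next that $p\le2$. On $H_R$ we have $Z(x)-Z(\bar x)\ge c_RZ(d)$, and $\e=o(Z(d))$ by \eqref{law}. Therefore \eqref{rep}, Lemma \ref{far} and \eqref{u0} give $\hat u_2/\hat u_1\to1$ and $\hat\varphi/\hat u_1\to\lambda$ on $H_R$. Hence $\hat h_2=((p-1)\lambda+o(1))\hat u_1^{p-1}$ there.

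In both cases,
$$\mathcal F^-(u_2,\psi)=((\sigma-1)\lambda+o(1))C_*\Theta(d).$$
By \eqref{law}, the left-hand side of \eqref{diff} equals $(\sigma\lambda kE/a+o(1))\e$. Hence $\lambda=0$, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $k$-layer is uniformly bounded. Along a sequence for which $r_\e\to r$, it tends to zero locally uniformly away from $\Gamma(r)$. So Theorem \ref{non} shows that \eqref{range} is necessary.

Assume \eqref{range}. Propositions \ref{exist} and \ref{unique} give (i). Lemma \ref{profile} and Propositions \ref{location} and \ref{separation} give (ii). Finally, (iii) follows from \eqref{sharp} and \eqref{gap} after scaling back to $A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMN} A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres. II, Indiana Univ. Math. J. 53 (2004), 297--329.
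\bibitem{AY} A. I. \'Avila, J. Yang, On the existence and shape of least energy solutions for some elliptic systems, J. Differential Equations 191 (2003), 348--376.
\bibitem{BST} D. Bonheure, E. Moreira dos Santos, H. Tavares, Hamiltonian elliptic systems: a guide to variational frameworks, Port. Math. 71 (2014), 301--395.
\bibitem{DY} E. N. Dancer, S. Yan, A new type of concentration solutions for a singularly perturbed elliptic problem, Trans. Amer. Math. Soc. 359 (2007), 1765--1790.
\bibitem{DF} M. del Pino, P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.
\bibitem{DLY} Y. Deng, C.-S. Lin, S. Yan, On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity, J. Math. Pures Appl. 104 (2015), 1013--1044.
\bibitem{EL} M. J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.
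\bibitem{GP} Q. Guo, Y. Pu, Nondegeneracy and uniqueness of positive finite-energy solutions of the Lane--Emden system with positive mass, arXiv:2612.27695.
\bibitem{MKR} B. B. Manna, A. R. Kannoth, B. Ruf, preprint, Corollary 1.1, as quoted in \cite[Section 1]{ZZZ}.
\bibitem{Mi} E. Mitidieri, A Rellich type identity and applications, Comm. Partial Differential Equations 18 (1993), 125--151.
\bibitem{NW} W.-M. Ni, J. Wei, On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems, Comm. Pure Appl. Math. 48 (1995), 731--768.
\bibitem{PS} F. Pacella, P. N. Srikanth, A reduction method for semilinear elliptic equations and solutions concentrating on spheres, J. Funct. Anal. 266 (2014), 6456--6472.
\bibitem{Pa} D. Passaseo, Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains, J. Funct. Anal. 114 (1993), 97--105.
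\bibitem{PR} A. Pistoia, M. Ramos, Locating the peaks of the least energy solutions to an elliptic system with Dirichlet boundary conditions, NoDEA Nonlinear Differential Equations Appl. 15 (2008), 1--23.
\bibitem{RS} B. Ruf, P. N. Srikanth, Singularly perturbed elliptic equations with solutions concentrating on a 1-dimensional orbit, J. Eur. Math. Soc. 12 (2010), 413--427.
\bibitem{SW} S. Santra, J. Wei, On a singular perturbed problem in an annulus, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15 (2016), 837--857.
\bibitem{So} P. Souplet, The proof of the Lane--Emden conjecture in four space dimensions, Adv. Math. 221 (2009), 1409--1427.
\bibitem{ZZZ} H. Zhang, J. Zhang, X. Zhong, Solutions concentrating on spheres for Hamiltonian elliptic systems with supercritical growth, arXiv:2611.20597.
\end{thebibliography}
\end{document}
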